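\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of asymptotic stability]{A short proof of asymptotic stability for the $1d$ NLS with an attractive delta potential}
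\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Masaki, Murphy, and Segata: solitary waves of the one-dimensional mass-supercritical NLS with an attractive delta potential are asymptotically stable whenever the linearized operator has a two-dimensional generalized kernel and neither further eigenvalues nor resonances. All of the decay is derived from one pointwise bound on the explicit propagator of the delta potential, by inverting a Volterra equation in time. The argument uses no Jost solutions, distorted Fourier transform, or orbital stability theory.
\end{abstract}

\maketitle

\section{Introduction}

We study the initial-value problem
\begin{equation}\label{nls}
i\partial_t u = Hu+f(u),\qquad u|_{t=0}=u_0,
\end{equation}
on the line, where $H=-\tfrac12\partial_x^2+q\delta_0$ with $q<0$, and $f(u)=\sigma|u|^pu$ with $\sigma\in\{\pm1\}$ and $p>4$. There are solitary waves $e^{i\omega t}Q_\omega$, with $Q_\omega>0$ and
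\begin{equation}\label{nls-Q}
HQ_\omega+\omega Q_\omega+f(Q_\omega)=0,
\end{equation}
for $\omega\in(0,\tfrac12q^2)$ in the defocusing case $\sigma=1$ and for $\omega\in(\tfrac12q^2,\infty)$ in the focusing case $\sigma=-1$. Their orbital stability was studied in \cite{FOO,KO}. Masaki, Murphy, and Segata proved asymptotic stability first for small solitary waves \cite{MMS0}, and then for solitary waves of any size that obey a spectral condition \cite{MMS}. Our purpose is to give a simpler proof of the latter result.

Linearizing \eqref{nls} at $e^{i\omega t}Q_\omega$ produces the real-linear operator
\begin{equation}\label{D:L}
\L(\omega)=-i(H+\omega+V_\omega),\qquad V_\omega v=\sigma Q_\omega^p\bigl(\tfrac{p+2}{2}v+\tfrac p2\bar v\bigr).
\end{equation}
In the coordinates $(\Re v,\Im v)$, this is the matrix operator of \cite{MMS}. Spectral notions refer to its complexification. As in \cite{MMS}, a \emph{resonance} is a solution $\psi\in(L^\infty\cap\dot H^1)\setminus L^2$ of $\L(\omega)\psi=\pm i\omega\psi$.

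\begin{definition}[Spectral condition]\label{D:spectral}
The frequency $\omega$ satisfies the spectral condition if the generalized kernel of $\L(\omega)$ is two-dimensional and $\L(\omega)$ has neither nonzero eigenvalues nor resonances.
\end{definition}

\begin{theorem}[Asymptotic stability and scattering]\label{T}
Let $q<0$, $p>4$, and $1<\alpha<\frac32$ with $\alpha\le\frac p4$. Assume that $\omega_0$ satisfies the spectral condition. If $\eta>0$ is small enough and
\[
u_0=Q_{\omega_0}+\tilde v_0\qtq{with}\|\tilde v_0\|_{H^1}+\|\jb{x}^\alpha\tilde v_0\|_{L^2}\le\eta,
\]
then the solution of \eqref{nls} is global, and for $t\geq0$ it can be written as
\[
u(t)=e^{i\Phi(t)}\{Q_{\omega(t)}+v(t)\},\qquad \Phi(t)=\theta(t)+\int_0^t\omega(s)\,ds,
\]
where
\begin{equation}\label{orth}
\Re\int\bar v(t)\,Q_{\omega(t)}\,dx=\Re\int\bar v(t)\,i\partial_\omega Q_{\omega(t)}\,dx=0.
\end{equation}
The parameters satisfy $|\dot\theta(t)|+|\dot\omega(t)|\lesssim\eta^2\jb{t}^{-2\alpha}$, and $\omega(t)$ has a limit $\omega_+$ with $|\omega_+-\omega_0|\lesssim\eta$. For all $2\le r\le\infty$,
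\[
\|v(t)\|_{H^1}\lesssim\eta,\qquad \|v(t)\|_{L^r}\lesssim\eta\jb{t}^{-[\frac12-\frac1r]},\qquad \|\jb{x}^{-\alpha}v(t)\|_{L^2}\lesssim\eta\jb{t}^{-\alpha}.
\]
Finally, there exists $v_+\in L^2$ such that $\|v(t)-e^{t\L(\omega_+)}v_+\|_{L^2}\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
Taking $\eta\le\eps^2$ gives the main theorem of \cite{MMS}, including the bound $|\omega_+-\omega_0|\lesssim\eps^2$. Theorem~\ref{T} is slightly stronger than that result. It allows $r=\infty$ and $\alpha=\frac p4$, and it requires the spectral condition at $\omega_0$ only, not in a neighborhood. We do not address the question, studied numerically in \cite{MMS}, of which frequencies satisfy the condition.
\end{remark}

The proof in \cite{MMS} follows Buslaev--Perelman \cite{BP}, Gang--Sigal \cite{GS}, and Krieger--Schlag \cite{KS}. Most of the work goes into dispersive estimates for $e^{t\L(\omega)}$. One constructs four Jost solutions of the matrix eigenvalue problem, builds from them a distorted Fourier transform, and estimates oscillatory integrals at low and high energies separately. The nonlinear argument then freezes the operator at the end of each time interval and projects the perturbation a second time.

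We proceed differently. The scalar operator $H$ has no resonance at zero energy, so its explicit propagator already decays locally like $t^{-3/2}$ on the continuous subspace. We damp the bound state of $H$ and the generalized kernel of $\L(\omega_0)$ by subtracting the corresponding projections. The two damped generators then differ by a constant rotation and a localized operator. Duhamel's formula therefore gives a Volterra equation for $w=\jb{x}^{-2}v$, of the form
\begin{equation}\label{volterra}
w(t)=g(t)+\int_0^t e^{-i\int_s^t\gamma}K(t-s)w(s)\,ds.
\end{equation}
Here $K$ is integrable and $\gamma=\dot\Phi-\omega_0$ is small, although it does not decay. The spectral condition implies that $1-\widehat K(\lambda)$ is invertible for $\Re\lambda\ge0$, and so $1-K*$ is invertible on $L_t^\infty$. The key observation is that the phase in \eqref{volterra} and the time weight $(1+\delta t)^\alpha$ both vary slowly, so that a single estimate treats them together as a perturbation of size $\delta^{1/2}$. We thus obtain pointwise decay while working at the fixed frequency $\omega_0$.

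The closest antecedent of the method is the work of Beceanu \cite{Bec}, who proved Strichartz estimates in three dimensions by inverting a Volterra operator with a Wiener theorem (see also \cite{BG}). The finite-rank correction for the point spectrum, and the treatment of a time-dependent phase as a perturbation of the Volterra kernel, come from there. Lemma~\ref{L:PW} is a version of the Paley--Wiener lemma \cite{PW}; we prove it by the argument behind Bernstein's theorem on absolutely convergent Fourier series. Slowly varying weights are a familiar device for such lemmas, and Proposition~\ref{P:L2} is a standard use of Kato smoothing \cite{Kato}. The modulation argument, and the use of a virial bound to arrive at the threshold $\alpha=\frac p4$, follow \cite{BP,MMS}. A spectral representation is also avoided in \cite{BKKS}, for a point nonlinearity whose linearization has an explicit resolvent. For virial methods near small solitary waves of \eqref{nls} see \cite{CM}, and for a survey of the one-dimensional theory see \cite{Ger}.

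The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{S:notation} contains preliminaries and the pointwise bound on the propagator.
\item In Section~\ref{S:spectral}, we translate the spectral condition into a property of $\widehat K$.
\item In Section~\ref{S:dispersive}, we prove the linear estimates.
\item In Section~\ref{S:stability}, we prove Theorem~\ref{T}.
\end{itemize}

\section{Notation and Preliminaries}\label{S:notation}

Implicit constants may depend on $q,p,\alpha,\omega_0$. We write $\jb{x}=1+|x|$, $\jb{g,h}=\Re\int\bar g h\,dx$, and
\[
a=|q|,\qquad \rho(x)=\jb{x}^{-2},\qquad \nu(t)=\min\{t^{-\frac12},t^{-\frac32}\}.
\]
The Hilbert--Schmidt class is denoted by $\HS$. For functions of $t>0$, we set $\widehat K(\lambda)=\int_0^\infty e^{-\lambda t}K(t)\,dt$ and $K*w(t)=\int_0^tK(t-s)w(s)\,ds$.

We need two elementary inequalities. By scaling,
\begin{equation}\label{x-int}
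\int_\R\jb{x}^{-\beta}\min\{1,\jb{x}/\ell\}^n\,dx\lesssim\ell^{1-\beta}\qtq{for}\ell>0,\quad 1<\beta<n+1.
\end{equation}
Splitting at $s=t/2$ and using $\alpha>1$,
\begin{equation}\label{t-int}
\int_0^t\min\{(t-s)^{-\frac12},(t-s)^{-\beta}\}\jb{s}^{-\alpha}\,ds\lesssim\jb{t}^{-\beta}\qtq{for}\beta\in\{\tfrac12,\alpha\}.
\end{equation}

\subsection{The delta potential}
We recall the following from \cite[Chapter~I.3]{AGHH}. The operator $H$ acts as $-\frac12\partial_x^2$ for $x\neq0$ and is self-adjoint on
\[
D(H)=\{u\in H^1(\R)\cap H^2(\R\setminus\{0\}):u'(0+)-u'(0-)=-2au(0)\}.
\]
Its quadratic form is $\frac12\|u'\|_{L^2}^2-a|u(0)|^2$. Its spectrum consists of the absolutely continuous part $[0,\infty)$ and the simple eigenvalue $-\frac12a^2$, with eigenfunction $\phi=\sqrt a\,e^{-a|x|}$. For $\Im k>0$ and $k\ne ia$, the resolvent $(H-\frac12k^2)^{-1}$ has kernel
\begin{equation}\label{resolvent}
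R_k(x,y)=\tfrac ik\bigl[e^{ik|x-y|}-\tfrac{a}{a+ik}e^{ik(|x|+|y|)}\bigr].
\end{equation}

Let $\Pi$ be the orthogonal projection onto $\C\phi$. Our reference flow is the contraction semigroup
\[
U(t)=e^{-t(iH+\Pi)}=e^{-itH}(1-\Pi)+e^{-t+\frac i2a^2t}\,\Pi,\qquad t\ge0.
\]

\begin{lemma}\label{L:kernel}
For $t>0$, the kernels of $U(t)$ and $e^{-itH}(1-\Pi)$ are bounded in modulus by a constant multiple of
\begin{equation}\label{kernel}
t^{-\frac12}\min\{1,\jb{x}\jb{y}/t\}\le\nu(t)\jb{x}\jb{y}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_t(x)=(2\pi it)^{-\frac12}e^{ix^2/2t}$. By Stone's formula and the identity $\frac1{a+ik}=\int_0^\infty e^{-as-iks}\,ds$, the kernel of $e^{-itH}(1-\Pi)$ is
\[
\frac1{2\pi i}\int_\R e^{-\frac i2tk^2}kR_k(x,y)\,dk=a\int_0^\infty e^{-as}\bigl[G_t(x-y)-G_t(|x|+|y|-s)\bigr]\,ds.
\]
The computation involves only absolutely convergent integrals if $\Im t<0$, and one then passes to the limit. (This formula goes back to \cite{GaS}.) The bound follows from
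\[
\bigl|(|x|+|y|-s)^2-(x-y)^2\bigr|\le4\jb{s}^2\jb{x}\jb{y}.
\]
The remaining term in $U(t)$ has kernel $O(e^{-t})$.
\end{proof}

\subsection{Solitary waves and local theory}
The solitary waves are given by
\[
Q_\omega^p(x)=\tfrac{(p+2)\omega}{2}\times\begin{cases}\sinh^{-2}\bigl(p\sqrt{\omega/2}\,|x|+\arctanh(\sqrt{2\omega}/a)\bigr)&\text{if }\sigma=1,\\ \cosh^{-2}\bigl(p\sqrt{\omega/2}\,|x|+\arctanh(a/\sqrt{2\omega})\bigr)&\text{if }\sigma=-1.\end{cases}
\]
In particular, for some $c>0$ the map $\omega\mapsto e^{c|x|}Q_\omega\in H^1$ is smooth near $\omega_0$. By \eqref{nls-Q} and its derivative in $\omega$, both $Q_\omega$ and $\partial_\omega Q_\omega$ lie in $D(H)$, and
\begin{equation}\label{genker}
\L(\omega)\,iQ_\omega=0,\qquad\L(\omega)\,\partial_\omega Q_\omega=iQ_\omega.
\end{equation}

The only nonlinear result we quote is local well-posedness \cite{FOO,KO}. Each $u_0\in H^1$ gives rise to a unique maximal solution $u\in C_tH^1\cap C_t^1H^{-1}$. It conserves mass and energy, and it continues as long as its $H^1$-norm stays bounded. In particular, it conserves the action
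\[
S(u)=\tfrac12\jb{(H+\omega_0)u,u}+\tfrac{\sigma}{p+2}\|u\|_{L^{p+2}}^{p+2}.
\]

\section{Spectral analysis}\label{S:spectral}

By \eqref{genker} and the spectral condition, the generalized kernel of $\L(\omega_0)$ is spanned by $iQ_{\omega_0}$ and $\partial_\omega Q_{\omega_0}$. This forces $\jb{Q_{\omega_0},\partial_\omega Q_{\omega_0}}\ne0$. Indeed, for real $g$ we have $\L(\omega_0)ig=L_-g$, where $L_-=H+\omega_0+\sigma Q_{\omega_0}^p$ is self-adjoint and Fredholm, with kernel spanned by $Q_{\omega_0}$. If the inner product vanished, we could solve $L_-g=\partial_\omega Q_{\omega_0}$, and $ig$ would be a third independent vector in the generalized kernel.

For $\omega$ near $\omega_0$ we may therefore define the projection
\[
P_\omega v=\frac{\jb{v,Q_\omega}\,\partial_\omega Q_\omega+\jb{v,i\partial_\omega Q_\omega}\,iQ_\omega}{\jb{Q_\omega,\partial_\omega Q_\omega}}.
\]
Condition \eqref{orth} reads $P_\omega v=0$. As $H+\omega+V_\omega$ is symmetric for $\jb{\cdot,\cdot}$, \eqref{genker} gives $\jb{\L v,Q_\omega}=0$ and $\jb{\L v,i\partial_\omega Q_\omega}=\jb{v,Q_\omega}$. Hence
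\begin{equation}\label{commute}
P_\omega\L(\omega)=\L(\omega)P_\omega\qtq{and}\L(\omega)^2P_\omega=0.
\end{equation}

We now compare the two damped generators:
\begin{equation}\label{split}
\L(\omega)-P_\omega=-(iH+\Pi)-i\omega+B_\omega,\qquad B_\omega:=\Pi-P_\omega-iV_\omega.
\end{equation}
The operator $\rho^{-1}B_\omega\rho^{-1}$ is bounded on $L^2$ and depends continuously on $\omega$. By Lemma~\ref{L:kernel}, the real-linear operators
\begin{equation}\label{D:K}
K_\omega(t):=e^{-i\omega t}\rho\,U(t)B_\omega\rho^{-1}\qtq{satisfy}\|K_\omega(t)\|_{\HS}\lesssim\nu(t).
\end{equation}
By dominated convergence, $K_\omega(t)\in\HS$ is continuous in $t>0$, and $K_\omega\in L^1((0,\infty);\HS)$ is continuous in $\omega$. We write $K=K_{\omega_0}$.

To take Laplace transforms, we complexify by means of $v\mapsto(v,\bar v)\in\C^2$. Multiplication by $i$ becomes $i\sigma_3$, where $\sigma_3=\operatorname{diag}(1,-1)$. The operators $H$ and $\Pi$ act componentwise, and $V_\omega$ becomes a real symmetric matrix.

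\begin{proposition}\label{P:injective}
If $\Re\lambda\ge0$, then $1-\widehat K(\lambda)$ is injective on $L^2(\R;\C^2)$.
\end{proposition}

\begin{proof}
We take $\omega=\omega_0$ and drop it from the notation where possible. Since $K$ is the complexification of a real operator, we may assume $\Im\lambda\le0$. Suppose that $w=\widehat K(\lambda)w$. The function $h=B\rho^{-1}w$ satisfies $e^{c|x|}h\in L^2$ for some $c>0$. Set $A=-i\sigma_3(H+\omega)-\Pi$ and
\[
\psi=\int_0^\infty e^{-\lambda t}e^{tA}h\,dt=\lim_{\epsilon\downarrow0}(\lambda+\epsilon-A)^{-1}h.
\]
By Lemma~\ref{L:kernel}, both expressions converge in $\jb{x}L^\infty$. We have $w=\rho\psi$ and $(\lambda-A)\psi=h=B\psi$. Thus, by \eqref{split},
\begin{equation}\label{psi-eq}
(\lambda-\L+P)\psi=0
\end{equation}
as an ODE with the jump condition at $x=0$. We must show that $\psi=0$.

We first describe $\psi=(\psi_1,\psi_2)$ at infinity. In the closed right half-plane, the two diagonal entries of $A$ have spectra $-i[\omega,\infty)$ and $i[\omega,\infty)$. Hence $\psi_2\in D(H)$, and also $\psi_1\in D(H)$ unless
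\begin{equation}\label{embedded}
\lambda=-i(\omega+\tfrac12k^2)\qtq{for some}k\ge0.
\end{equation}
In the case \eqref{embedded}, $\psi_1$ differs by a multiple of $\phi$ from
\[
-i\int R_k(x,y)\,[(1-\Pi)h_1](y)\,dy.
\]
Here $R_k$ is the continuous extension of \eqref{resolvent} to real $k$; in particular, $R_0=|x|+|y|-|x-y|-\frac1a$. For each fixed $k\ge0$, both $R_k$ and $\partial_xR_k$ are $O(\jb{y})$. Moreover, $R_k(x,y)=e^{ik|x|}b_\pm(y)$ for $\pm x>|y|$, with $b_\pm=O(\jb{y})$. So there are constants $c_\pm$ such that
\begin{equation}\label{outgoing}
\psi_1-c_\pm e^{ik|x|}\text{ and its derivative decay exponentially as }x\to\pm\infty.
\end{equation}

In all cases $\psi$ and $\psi'$ are bounded, so we may apply $P$ to \eqref{psi-eq} and integrate by parts as in \eqref{commute}. This gives $(\lambda+1-\L)P\psi=0$. Since $\L$ is nilpotent on the range of $P$ and $\lambda\neq-1$, we obtain
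\[
P\psi=0\qtq{and}\L\psi=\lambda\psi.
\]

Next, we check that $\psi\in L^2$ in the case \eqref{embedded}. If $k=0$, this follows from \eqref{outgoing} and the absence of resonances. If $k>0$, we write the equation as
\[
(H+\omega+V)\psi=(\omega+\tfrac12k^2)\sigma_3\psi.
\]
The coefficients are real and symmetric, so the current $\Im(\bar\psi_1\psi_1'+\bar\psi_2\psi_2')$ is constant on each half-line. The jump condition shows that the two constants agree. By \eqref{outgoing}, they equal $k|c_+|^2$ and $-k|c_-|^2$. Hence $c_\pm=0$.

Thus $\psi\in D(H)$ in all cases. If $\lambda\ne0$, the spectral condition gives $\psi=0$. If $\lambda=0$, it gives $\psi=P\psi=0$.
\end{proof}

\section{Dispersive estimates}\label{S:dispersive}

We measure solutions and source terms on $[0,T]$ in the norms
\begin{align*}
\|v\|_{X(T)}&=\sup_{0\le t\le T}\bigl\{\jb{t}^\alpha\|\jb{x}^{-\alpha}v(t)\|_{L^2}+t^{\frac12}\|v(t)\|_{L^\infty}\bigr\},\\
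\|F\|_{Y(T)}&=\sup_{0\le t\le T}\jb{t}^\alpha\|\jb{x}^{\alpha-\frac12}F(t)\|_{L^1}.
\end{align*}
All constants below are independent of $T$.

\subsection{The reference flow}
Given a continuous real-valued function $\gamma$, let $\Gamma(t)=\omega_0t+\int_0^t\gamma$ and
\[
\D[v_0,F](t)=e^{-i\Gamma(t)}U(t)v_0+\int_0^te^{-i[\Gamma(t)-\Gamma(s)]}U(t-s)F(s)\,ds.
\]

\begin{lemma}\label{L:reference}
Uniformly in $\gamma$, we have $\|\D[v_0,F]\|_{X(T)}\lesssim\|\jb{x}^\alpha v_0\|_{L^2}+\|F\|_{Y(T)}$.
\end{lemma}

\begin{proof}
Lemma~\ref{L:kernel} gives $\|U(t)h\|_{L^\infty}\lesssim t^{-\frac12}\|h\|_{L^1}$. Together with \eqref{x-int} for $(n,\beta,\ell)=(2,2\alpha,t/\jb{y})$, it also gives
\[
\|\jb{x}^{-\alpha}U(t,x,y)\|_{L_x^2}\lesssim\min\{t^{-\frac12},t^{-\alpha}\}\jb{y}^{\alpha-\frac12}.
\]
These bounds and \eqref{t-int} control the contribution of $F$. The first bound also controls the $L^\infty$-norm of $U(t)v_0$, since $\|v_0\|_{L^1}\lesssim\|\jb{x}^\alpha v_0\|_{L^2}$.

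It remains to show that $\jb{x}^{-\alpha}U(t)\jb{x}^{-\alpha}$ has norm $O(\jb{t}^{-\alpha})$ on $L^2$. For $t\le1$, we use that $U(t)$ is a contraction. For $t\geq1$, we use Schur's test with the weight $\jb{x}^{-\frac12}$. The majorant \eqref{kernel} is symmetric, and \eqref{x-int} with $(n,\beta)=(1,\alpha+\frac12)$ gives
\[
\int\jb{x}^{-\alpha}\,t^{-\frac12}\min\{1,\jb{x}\jb{y}/t\}\,\jb{y}^{-\alpha}\,\jb{x}^{-\frac12}\,dx\lesssim t^{-\alpha}\jb{y}^{-\frac12}.\qedhere
\]
\end{proof}

\subsection{Inversion of the Volterra operator}
We use the Paley--Wiener theorem for functions with values in a Hilbert space \cite[Section~1.8]{ABHN}: the Laplace transform is a constant multiple of a unitary map from $L^2(0,\infty)$ onto the Hardy space of the right half-plane.

\begin{lemma}\label{L:PW}
For $1\le r\le\infty$ and $w\in C([0,T];L^2)$,
\begin{equation}\label{inversion}
\|w\|_{L^r([0,T];L^2)}\lesssim\|w-K*w\|_{L^r([0,T];L^2)}.
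\end{equation}
\end{lemma}

\begin{proof}
The operator $\widehat K(\lambda)$ is compact and depends continuously on $\lambda$ in $\Re\lambda\ge0$. It tends to zero as $|\lambda|\to\infty$, by the Riemann--Lebesgue lemma. By Proposition~\ref{P:injective} and the Fredholm alternative, $W(\lambda)=(1-\widehat K(\lambda))^{-1}$ is therefore bounded and holomorphic on $\Re\lambda>0$.

Choose $b$ with $\int_0^\infty e^{-bt}\|K(t)\|_{\HS}\,dt<1$. Then $J=K+K*K+\cdots$ converges in $L^1(e^{-bt}dt;\HS)$, and $1+\widehat J=W$ for $\Re\lambda>b$. We have $w=g+J*g$ with $g=w-K*w$, so it suffices to prove $J\in L^1((1,\infty);\HS)$.

For $0<h\le1$, set $J^h=(1-e^{-ht})J$ and $K^h=(1-e^{-ht})K$. For $\Re\lambda>b$, the resolvent identity gives
\[
\widehat{J^h}(\lambda)=W(\lambda)-W(\lambda+h)=W(\lambda)\,\widehat{K^h}(\lambda)\,W(\lambda+h).
\]
Since $1-e^{-ht}\le(ht)^{\frac34}$ and $t^{\frac34}\nu(t)\in L^2$, the right-hand side has norm $O(h^{\frac34})$ in the $\HS$-valued Hardy space. The Paley--Wiener theorem and the uniqueness of Laplace transforms then give $\|J^h\|_{L^2((0,\infty);\HS)}\lesssim h^{\frac34}$. By Cauchy--Schwarz,
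\[
\int_{1/h}^{2/h}\|J(t)\|_{\HS}\,dt\lesssim h^{-\frac12}h^{\frac34}=h^{\frac14}.
\]
We conclude by summing over $h=2^{-j}$, $j\ge0$.
\end{proof}

\subsection{The linearized flow}
The next proposition is our main linear estimate.

\begin{proposition}[Decay]\label{P:decay}
There exists $\delta>0$ with the following property. Let $\gamma\in C([0,T];[-\delta,\delta])$ and $F\in C([0,T];L^2)$, and let $v\in C([0,T];H^1)$ solve
\begin{equation}\label{linear}
\partial_tv=\bigl[\L(\omega_0)-P_{\omega_0}-i\gamma(t)\bigr]v+F.
\end{equation}
Then $\|v\|_{X(T)}\lesssim\|\jb{x}^\alpha v(0)\|_{L^2}+\|F\|_{Y(T)}$.
\end{proposition}

\begin{proof}
By \eqref{split} and Duhamel's formula,
\begin{equation}\label{duhamel}
v=\D[v(0),B_{\omega_0}v+F].
\end{equation}
Thus $w=\rho v$ solves \eqref{volterra} with $g=\rho\,\D[v(0),F]$. Let $m(t)=\jb{\delta t}^\alpha$ and $z=mw$. Then
\[
z-K*z=mg+\int_0^t\Bigl[\frac{m(t)}{m(s)}e^{-i\int_s^t\gamma}-1\Bigr]K(t-s)z(s)\,ds.
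\]
Both $|e^{-i\int_s^t\gamma}-1|$ and $1-\frac{m(s)}{m(t)}$ are $O(\min\{1,\delta(t-s)\})$. So the bracket is $O\bigl(\frac{m(t)}{m(s)}\min\{1,\delta(t-s)\}\bigr)$. Note also that $\min\{1,\delta\tau\}\nu(\tau)\le\delta^{\frac32}\nu(\delta\tau)$. By \eqref{D:K}, the integral is therefore bounded in $L^2$ by $\|z\|_{L_t^\infty L_x^2}$ times a constant multiple of
\[
\delta^{\frac32}\int_0^t\frac{m(t)}{m(s)}\,\nu(\delta(t-s))\,ds=\delta^{\frac12}\jb{\delta t}^\alpha\int_0^{\delta t}\nu(\delta t-s)\jb{s}^{-\alpha}\,ds\lesssim\delta^{\frac12}.
\]
In the last step we used \eqref{t-int} and $\alpha<\frac32$. Lemma~\ref{L:PW} now yields
\[
\|z\|_{L_t^\infty L_x^2}\lesssim\|mg\|_{L_t^\infty L_x^2}+\delta^{\frac12}\|z\|_{L_t^\infty L_x^2},
\]
with a constant independent of $\delta$. We fix $\delta$ so small that the last term can be absorbed. Since $\jb{x}^{\alpha-\frac12}\rho\in L^2$, we obtain
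\[
\|B_{\omega_0}v\|_{Y(T)}\lesssim\|\jb{t}^\alpha w\|_{L_t^\infty L_x^2}\lesssim\|\jb{t}^\alpha g\|_{L_t^\infty L_x^2}\lesssim\|\D[v(0),F]\|_{X(T)}.
\]
The result follows from \eqref{duhamel} and two applications of Lemma~\ref{L:reference}.
\end{proof}

As a bounded perturbation of $-iH$, the operator $\L(\omega)$ generates a group on $L^2$. The following bound is needed only for the scattering statement.

\begin{proposition}[Boundedness]\label{P:L2}
For $\omega$ near $\omega_0$, the operators $e^{t\L(\omega)}(1-P_\omega)$ are bounded on $L^2$ uniformly in $t\in\R$.
\end{proposition}

\begin{proof}
The map $v\mapsto\bar v$ anticommutes with $\L(\omega)$ and commutes with $P_\omega$, so we may take $t\ge0$. Let $v=e^{t\L(\omega)}v_0$ with $P_\omega v_0=0$. Then $P_\omega v\equiv0$, and by \eqref{split} the function $w=\rho v$ satisfies
\[
w-K_\omega*w=e^{-i\omega t}\rho\,U(t)v_0.
\]
By Lemma~\ref{L:kernel}, the operator norm of $\rho e^{-itH}(1-\Pi)\rho$ is integrable in $t\in\R$. The $TT^*$ argument then gives $\|\rho\,U(t)v_0\|_{L_{t,x}^2}\lesssim\|v_0\|_{L^2}$, as the $\Pi$-component of $U(t)$ decays exponentially. Since $K_\omega$ is close to $K$ in $L^1_t$, the inequality \eqref{inversion} holds for $K_\omega$ as well. Hence $\|w\|_{L^2_{t,x}}\lesssim\|v_0\|_{L^2}$, and
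\[
\|v(t)\|_{L^2}^2=\|v_0\|_{L^2}^2+2\int_0^t\jb{v,-iV_\omega v}\,ds\lesssim\|v_0\|_{L^2}^2+\|w\|_{L^2_{t,x}}^2\lesssim\|v_0\|_{L^2}^2.\qedhere
\]
\end{proof}

\section{Proof of asymptotic stability}\label{S:stability}

Write $\dist(h)=\inf_{\beta\in\R}\|h-e^{i\beta}Q_{\omega_0}\|_{H^1}$. We fix a small $d=d(q,p,\alpha,\omega_0)>0$ and then take $\eta\ll d$. Let $[0,T_*)$ be the maximal interval on which $u$ exists and $\dist(u(t))<d$.

\begin{proposition}[Decomposition]\label{P:decomposition}
There are $C^1$ functions $\Phi,\omega$ on $[0,T_*)$ such that $v=e^{-i\Phi}u-Q_\omega$ satisfies $P_\omega v=0$, $|\omega-\omega_0|+\|v\|_{H^1}\lesssim d$, and
\begin{equation}\label{initial}
|\omega(0)-\omega_0|+\|v(0)\|_{H^1}+\|\jb{x}^\alpha v(0)\|_{L^2}\lesssim\eta.
\end{equation}
With $\theta=\Phi-\int_0^t\omega$, we have
\begin{equation}\label{nls-v}
\partial_tv=\L(\omega)v-i\dot\theta v+\G,\qquad\G=-i\N-\dot\omega\,\partial_\omega Q_\omega-\dot\theta\,iQ_\omega,
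\end{equation}
where
\begin{equation}\label{N}
|\N|\lesssim Q_\omega^{p-1}|v|^2+|v|^{p+1}\qtq{and}|\dot\omega|+|\dot\theta|\lesssim\|\jb{x}^{-\alpha}v\|_{L^2}^2.
\end{equation}
\end{proposition}

\begin{proof}
Consider the smooth map
\[
H^{-1}\times\R^2\ni(h,\Phi,\omega)\mapsto\bigl(\jb{e^{-i\Phi}h-Q_\omega,Q_\omega},\ \jb{e^{-i\Phi}h-Q_\omega,i\partial_\omega Q_\omega}\bigr),
\]
defined for $\omega$ near $\omega_0$. It vanishes at $(Q_{\omega_0},0,\omega_0)$, where its Jacobian matrix in $(\omega,\Phi)$ is $-\jb{Q_{\omega_0},\partial_\omega Q_{\omega_0}}$ times the identity. The implicit function theorem gives $C^1$ functions $\Phi(h)$ and $\omega(h)$ near $Q_{\omega_0}$. By gauge invariance and local uniqueness, they extend to a neighborhood of the orbit of $Q_{\omega_0}$, with $\Phi$ defined modulo $2\pi$. For $h$ near $e^{i\beta}Q_{\omega_0}$, they satisfy
\[
|e^{i\Phi(h)}-e^{i\beta}|+|\omega(h)-\omega_0|\lesssim\|h-e^{i\beta}Q_{\omega_0}\|_{H^1}.
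\]
Taking $h=u(t)$, which is $C^1$ in $H^{-1}$, and lifting the phase, we obtain the decomposition. The case $t=0$, $\beta=0$ gives \eqref{initial}.

Equation \eqref{nls-v} follows from \eqref{nls} and \eqref{nls-Q}, with $\N=f(Q_\omega+v)-f(Q_\omega)-V_\omega v$. Taylor's theorem gives the bound on $\N$; in particular, $|\N|\lesssim|v|^2$. Differentiating $P_\omega v=0$ and using \eqref{commute}, we find
\[
\dot\omega\,\partial_\omega Q_\omega+\dot\theta\,iQ_\omega=\dot\omega\,(\partial_\omega P_\omega)v-\dot\theta\,P_\omega(iv)-P_\omega(i\N).
\]
The left-hand side has $L^2$-norm comparable to $|\dot\omega|+|\dot\theta|$. On the right-hand side, the first two terms are $O(d)(|\dot\omega|+|\dot\theta|)$ and the last is $O(\|\jb{x}^{-\alpha}v\|_{L^2}^2)$. This proves \eqref{N} for small $d$.
\end{proof}

The conservation laws supply the two remaining ingredients.

\begin{lemma}\label{L:conservation}
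On $[0,T_*)$, we have
\begin{align}
\|v(t)\|_{H^1}&\lesssim\eta+\|\rho v(t)\|_{L^2}+|\omega(t)-\omega_0|,\label{energy}\\
\int\jb{x}^{\alpha-\frac12}|v(t)|^2\,dx&\lesssim\jb{t}^{\alpha-\frac12}.\label{virial}
\end{align}
\end{lemma}

\begin{proof}
Let $y=v+Q_\omega-Q_{\omega_0}$. Since $S$ is conserved and gauge invariant, we have $S(Q_{\omega_0}+y)=S(Q_{\omega_0}+\tilde v_0)$. We expand both sides at the critical point $Q_{\omega_0}$ and obtain
\[
\jb{(H+\omega_0+V_{\omega_0})y,y}\lesssim\eta^2+\|y\|_{H^1}^3.
\]
As $|y(0)|^2+|\jb{V_{\omega_0}y,y}|\lesssim\|\rho y\|_{L^2}\|y\|_{H^1}$, it follows that
\[
\|y\|_{H^1}^2\lesssim\eta^2+\|\rho y\|_{L^2}\|y\|_{H^1}+\|y\|_{H^1}^3.
\]
The cubic term can be absorbed because $\|y\|_{H^1}\lesssim d$. This gives \eqref{energy}.

Next, for $\chi=\min\{\jb{x},n\}$, equation \eqref{nls} gives
\[
\Bigl|\frac{d}{dt}\int\chi|u|^2\,dx\Bigr|=\Bigl|\Im\int\chi'\,\bar u\,\partial_xu\,dx\Bigr|\le\|u\|_{H^1}^2\lesssim1.
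\]
Integrating in time and sending $n\to\infty$, we get $\int\jb{x}|v|^2\,dx\lesssim\jb{t}$. Since $0<\alpha-\frac12<1$, H\"older's inequality yields \eqref{virial}.
\end{proof}

\begin{proposition}[Bootstrap]\label{P:bootstrap}
If $\eta$ is small enough, then $T_*=\infty$ and, for all $T\geq0$,
\[
M(T):=\|v\|_{X(T)}+\sup_{0\le t\le T}\bigl\{\|v(t)\|_{H^1}+|\omega(t)-\omega_0|\bigr\}\lesssim\eta.
\]
\end{proposition}

\begin{proof}
Let $T<T_*$ and suppose that $M=M(T)\le1$. Since $P_\omega v=0$, equation \eqref{nls-v} has the form \eqref{linear} with
\[
\gamma=\omega-\omega_0+\dot\theta,\qquad F=\G+(P_{\omega_0}-P_\omega)v-i(V_\omega-V_{\omega_0})v.
\]
We have $|\gamma|\lesssim d$, so $|\gamma|\le\delta$ for small $d$. By \eqref{N} and the decay of $Q_\omega$ and $\partial_\omega Q_\omega$,
\begin{align*}
\|\jb{x}^{\alpha-\frac12}F\|_{L^1}&\lesssim\bigl(|\omega-\omega_0|+\|\jb{x}^{-\alpha}v\|_{L^2}\bigr)\|\jb{x}^{-\alpha}v\|_{L^2}\\
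&\quad+\|v\|_{L^\infty}^{p-1}\int\jb{x}^{\alpha-\frac12}|v|^2\,dx.
\end{align*}
The first term is $O(M^2\jb{t}^{-\alpha})$. For the second, note that $\|v(t)\|_{L^\infty}\lesssim M\jb{t}^{-\frac12}$, where we use Sobolev embedding for $t\le1$. By \eqref{virial} and $\alpha\le\frac p4$, this term is bounded by a constant multiple of
\[
M^{p-1}\jb{t}^{\alpha-\frac p2}\le M^2\jb{t}^{-\alpha}.
\]
Thus $\|F\|_{Y(T)}\lesssim M^2$, and Proposition~\ref{P:decay} with \eqref{initial} gives $\|v\|_{X(T)}\lesssim\eta+M^2$. Integrating the bound on $\dot\omega$ in \eqref{N} gives $|\omega-\omega_0|\lesssim\eta+M^2$. Then \eqref{energy} gives $\|v\|_{H^1}\lesssim\eta+M^2$.

We have shown that $M(T)\le1$ implies $M(T)\lesssim\eta+M(T)^2$. As $M$ is continuous and $M(0)\lesssim\eta$, it follows that $M(T)\lesssim\eta$ for all $T<T_*$. Hence $\dist(u(t))\le d/2$ on $[0,T_*)$ for small $\eta$, and the local theory forces $T_*=\infty$.
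\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Proposition~\ref{P:bootstrap}, applied to $u(t)$ and to $\bar u(-t)$, shows that $u$ is global. It gives the $H^1$ and weighted bounds on $v$, and the $L^r$ bounds follow by interpolation between $L^2$ and $L^\infty$. By \eqref{N}, we have $|\dot\theta|+|\dot\omega|\lesssim\eta^2\jb{t}^{-2\alpha}$. So $\omega(t)$ has a limit $\omega_+=\omega_0+O(\eta)$, and $|\omega(t)-\omega_+|\lesssim\jb{t}^{1-2\alpha}$.

It remains to prove scattering. Write $\L_+=\L(\omega_+)$ and $P_+=P_{\omega_+}$. By \eqref{nls-v},
\[
\partial_tv=\L_+v+F_+,\qquad F_+=\G-i\dot\theta v+[\L(\omega)-\L_+]v.
\]
The operator $\L(\omega)-\L_+$ has norm $O(|\omega-\omega_+|)$ on $L^2$. Moreover,
\[
\|\N\|_{L^2}\lesssim\|\jb{x}^{-\alpha}v\|_{L^2}+\|v\|_{L^\infty}^p\|v\|_{L^2}\lesssim\jb{t}^{-\alpha}.
\]
Since $\alpha>1$, we conclude that $F_+\in L^1((0,\infty);L^2)$. By Proposition~\ref{P:L2}, we may define
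\[
v_+=(1-P_+)v(0)+\int_0^\infty e^{-s\L_+}(1-P_+)F_+(s)\,ds\in L^2.
\]
Duhamel's formula then gives
\[
v(t)-e^{t\L_+}v_+=P_+v(t)-\int_t^\infty e^{(t-s)\L_+}(1-P_+)F_+(s)\,ds.
\]
The integral tends to zero in $L^2$ by Proposition~\ref{P:L2}, and $P_+v(t)=(P_+-P_{\omega(t)})v(t)$ tends to zero as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden, \emph{Solvable Models in Quantum Mechanics}. Springer, New York, 1988.

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber, and F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed. Birkh\"auser, Basel, 2011.

\bibitem{Bec} M. Beceanu, \emph{New estimates for a time-dependent Schr\"odinger equation}. Duke Math. J. \textbf{159} (2011), 417--477. arXiv:0909.4029.

\bibitem{BG} M. Beceanu and M. Goldberg, \emph{Schr\"odinger dispersive estimates for a scaling-critical class of potentials}. Comm. Math. Phys. \textbf{314} (2012), 471--481. arXiv:1009.5285.

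\bibitem{BKKS} V. S. Buslaev, A. I. Komech, E. A. Kopylova, and D. Stuart, \emph{On asymptotic stability of solitary waves in a nonlinear Schr\"odinger equation}. arXiv:math-ph/0702013.

\bibitem{BP} V. S. Buslaev and G. S. Perelman, \emph{Scattering for the nonlinear Schr\"odinger equation: states close to a soliton}. St. Petersburg Math. J. \textbf{4} (1993), 1111--1142.

\bibitem{CM} S. Cuccagna and M. Maeda, \emph{On stability of small solitons of the 1--D NLS with a trapping delta potential}. arXiv:1904.11869.

\bibitem{FOO} R. Fukuizumi, M. Ohta, and T. Ozawa, \emph{Nonlinear Schr\"odinger equation with a point defect}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 837--845.

\bibitem{GS} Z. Gang and I. M. Sigal, \emph{Asymptotic stability of nonlinear Schr\"odinger equations with potential}. Rev. Math. Phys. \textbf{17} (2005), 1143--1207.

\bibitem{GaS} B. Gaveau and L. S. Schulman, \emph{Explicit time-dependent Schr\"odinger propagators}. J. Phys. A \textbf{19} (1986), 1833--1846.

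\bibitem{Ger} P. Germain, \emph{A review on asymptotic stability of solitary waves in nonlinear dispersive problems in dimension one}. arXiv:2410.04508.

\bibitem{KO} M. Kaminaga and M. Ohta, \emph{Stability of standing waves for nonlinear Schr\"odinger equation with attractive delta potential and repulsive nonlinearity}. Saitama Math. J. \textbf{26} (2009), 39--48.

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}. Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{KS} J. Krieger and W. Schlag, \emph{Stable manifolds for all monic supercritical focusing nonlinear Schr\"odinger equations in one dimension}. J. Amer. Math. Soc. \textbf{19} (2006), 815--920.

\bibitem{MMS0} S. Masaki, J. Murphy, and J. Segata, \emph{Stability of small solitary waves for the $1d$ NLS with an attractive delta potential}. arXiv:1807.01423.

\bibitem{MMS} S. Masaki, J. Murphy, and J. Segata, \emph{Asymptotic stability of solitary waves for the $1d$ NLS with an attractive delta potential}. arXiv:2008.11645.

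\bibitem{PW} R. E. A. C. Paley and N. Wiener, \emph{Fourier Transforms in the Complex Domain}. Amer. Math. Soc., New York, 1934.

\end{thebibliography}

\end{document}
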